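\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\title{Curve Simplification via Range Minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the curve simplification problem, we are given a polygonal curve with $n$ vertices in $\R^d$ and a threshold $\delta$. We look for a shortest subsequence of the vertices in which every link is within Fr\'echet distance $\delta$ of the part of the curve that it replaces. For constant $d$ and $\eps$, we give a deterministic $O(n\log n)$-time algorithm that uses no more vertices than the optimum and has error at most $(1+\eps)\delta$. Earlier algorithms with this guarantee take at least quadratic time, and near-linear time was known only with error $2\delta$ (Agarwal, Har-Peled, Mustafa, and Wang, 2005). Without the slack in the threshold, we show that even a constant-factor approximation of the size is as hard as Hopcroft's problem, already in $\R^3$. We also give near-linear $(1+\eps)$-approximations for minimizing the error with a prescribed number of vertices and for the Hausdorff measure, and a near-quadratic one for the global Fr\'echet measure. The algorithms build on the reduction to orthogonal range searching that Cardinal and Ooms devised for sparse regression.
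\end{abstract}

\section{Introduction}

Replacing a polygonal curve by a similar one with fewer vertices is a classical task in computational geometry. It is a routine step in cartography and trajectory analysis, and a subroutine of many algorithms for comparing and clustering curves.

Let $P=(p_1,\dots,p_n)$ be a curve in $\R^d$. A \emph{simplification} of $P$ is a subsequence that starts with $p_1$ and ends with $p_n$, and its edges are called \emph{links}. We say that a segment $ab$ \emph{visits} a sequence $y_1,\dots,y_t$ \emph{at distance $r$} if it contains points $q_1,\dots,q_t$, in this order and possibly repeated, with $\|q_l-y_l\|\le r$ for all $l$. For $i<j$, let $F(i,j)$ be the smallest $r$ for which $p_ip_j$ visits $p_i,\dots,p_j$. By linear interpolation, this is the Fr\'echet distance between the link and the subcurve. Ignoring the order gives the Hausdorff error $H(i,j)=\max_{i\le l\le j}\dist(p_l,p_ip_j)\le F(i,j)$. The \emph{local Fr\'echet error} and the \emph{local Hausdorff error} of a simplification are the maxima of $F$ and $H$ over its links.

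\begin{problem}[Fr\'echet simplification]\label{pb:F}
Given $P$ and $\delta>0$, find a simplification of local Fr\'echet error at most $\delta$ with as few links as possible.
\end{problem}

We write $\kappa(\delta)$ for the optimal number of links, under the measure being discussed. A \emph{$(1+\eps)$-approximation} is a simplification with at most $\kappa(\delta)$ links and error at most $(1+\eps)\delta$. Throughout, $d\ge2$ is a constant, $0<\eps\le1$, and the model is the real RAM.

There is a reason to relax the error and not the size. The following reduction from the bichromatic closest pair problem adds a zigzag to a construction of Buchin et al.~\cite{BBKMS}.

\begin{lemma}\label{lem:bcp}
Given two sets $A,B$ of $n$ points in $\mathbb Z^D$ and an integer $T\ge0$, one can construct in linear time a curve with $3n$ vertices in $\R^{D+2}$ and a threshold $\delta$ with the following property, for both local measures. If $\|a-b\|^2\le T$ for some $a\in A$ and $b\in B$, then $\kappa(\delta)\le3$. Otherwise $\kappa(\delta)>n/3$.
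\end{lemma}

\begin{proof}
A \emph{zigzag} is a subcurve $z_k=(10k,(-1)^kh,0,\dots,0)$, $1\le k\le J$, with $3/4\le h\le1$. Suppose that all second coordinates of the curve lie in $[-1,1]$, that the vertices before the zigzag have first coordinate at most $1$, and that those after it have first coordinate at least $10J+10$. We claim the following.
\begin{quote}
(Z) A simplification of error at most $1$ either skips the whole zigzag with one link, or has more than $J/3$ links.
\end{quote}
Consider a link with an endpoint $z_k$ that skips at least three zigzag vertices. Its first coordinate varies by at least $39$. A point of the link within distance $1$ of the skipped neighbor of $z_k$ lies in the first $11/39$ of the link, starting from $z_k$. Its second coordinate therefore differs from that of the neighbor by at least $2h-\frac{11}{39}(1+h)>1$, a contradiction. So unless one link skips the whole zigzag, every link skips at most two of its vertices, and (Z) follows.

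Now let $M\ge1$ be an integer that bounds the norms of the input points and satisfies $4M^2\ge T$. Put $h=10M$, pick a rational $\delta$ with $1/16\le\delta^2-h^2-T/4\le3/16$, and put $L=1000nM^2\delta$. The curve consists of the points $(-L,0,a)$ for $a\in A$, then $z_k=(10k\delta,(-1)^kh,0)$ for $1\le k\le n$, then $(L,0,-b)$ for $b\in B$. Since $h\le\delta\le1.01h$, claim (Z) applies after scaling by $1/\delta$. Each of the two clusters has diameter at most $\delta$.

On the link from $(-L,0,a)$ to $(L,0,-b)$, the point with first coordinate $x$ is $(x,0,w)$, where $w=(a-b)/2-x(a+b)/(2L)$. For $|x|\le11n\delta$, the number $\|w\|^2$ differs from $\|a-b\|^2/4$ by at most $3M^2|x|/L<1/16$. If $\|a-b\|^2\le T$, the link thus visits the zigzag at distance $\delta$, and one more link in each cluster completes a solution. If $\|a-b\|^2\ge T+1$, it misses $z_1$ by more than $\delta$. When this holds for all pairs, (Z) gives $\kappa(\delta)>n/3$.
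\end{proof}

Saha, Xu, and Ye~\cite{SXY} proved that, under the Strong Exponential Time Hypothesis, bichromatic closest pair requires $n^{2-o(1)}$ time in every efficiently constructible dimension $\omega(1)$. By Lemma~\ref{lem:bcp}, so does telling three links from linearly many.

\subsection*{Motivations and previous works}

The popular heuristic of Douglas and Peucker~\cite{DP} gives no guarantee on the size of its output. Imai and Iri~\cite{II} obtained optimal simplifications for the Hausdorff measure in cubic time, as shortest paths in the graph of admissible links. Their bound was lowered to $O(n^2)$ in the plane~\cite{CC}, and to $O(n^2\log n)$ in $\R^3$ and $n^{3-\Omega(1/d)}$ in $\R^d$~\cite{BCDGS}. Agarwal and Varadarajan~\cite{AV} reached $O(n^{4/3+\eps})$ time for monotone planar chains with a vertical error measure. They use divide and conquer to represent the graph implicitly, and we follow them in this respect.

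For Problem~\ref{pb:F}, Godau~\cite{Godau} gave a cubic algorithm in 1991. In the plane, this was improved by Buchin et al.~\cite{BHOSSS}, and then to $O(n^2\log n)$ by Storandt and Zink~\cite{SZ}. In any fixed dimension, a $(1+\eps)$-approximation can be found in $n^2\operatorname{polylog}n$ time by testing every link with a data structure of Driemel and Har-Peled~\cite{DH}.

The closest earlier result is that of Agarwal, Har-Peled, Mustafa, and Wang~\cite{AHMW}. Their greedy algorithm runs in $O(n\log n)$ time and returns at most $\kappa(\delta)$ links with error $2\delta$. Since $\kappa(\delta)$ can be much larger than $\kappa(2\delta)$, they ask whether a near-linear algorithm can come within a constant factor of the optimal size for the threshold that it actually achieves. To our knowledge, no subquadratic algorithm has improved on their factor $2$.

Other fast algorithms give up the optimal size. Those of Abam et al.~\cite{ABHZ} and of Driemel and Har-Peled~\cite{DH} double the number of vertices and lose a constant factor in the error. Cheng, Huang, and Jiang~\cite{CHJ} achieve error $(1+\eps)\delta$ in linear time, with up to twice the optimal number of vertices, which need not be vertices of $P$. Like~\cite{DH,KKLMW,CHJ}, we place a fine grid around some vertices of the curve.

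Our main tool comes from a different area. To find the flat or simplex spanned by input points that is nearest to a query point, Cardinal and Ooms~\cite{CO} replace the Euclidean ball by a polytope. They then show that meeting a fixed face of this polytope is an orthogonal range condition, in coordinates given by hyperplanes rotating around the facets of that face. Their work does not consider curves. It is useful here because all admissible links that skip a given vertex pass close to that vertex.

\subsection*{Our results}

\paragraph*{Local Fr\'echet measure.}
In Section~\ref{sec:F} we compute a $(1+\eps)$-approximation for Problem~\ref{pb:F} in $O(\eps^{-2d}n\log n)$ time. This replaces the factor $2$ of~\cite{AHMW} by $1+\eps$ with the same dependence on $n$. In Section~\ref{sec:err} we exchange the roles of size and error.

\begin{problem}[Minimum-error simplification]\label{pb:err}
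Given $P$ and an integer $k\ge1$, find a simplification with at most $k$ links and minimum local Fr\'echet error.
\end{problem}

We approximate this error within a factor $1+\eps$ in $O(n\log^2n)$ time, without extra links and with no assumption on the spread of the input.

\paragraph*{Hausdorff and global measures.}
Sections~\ref{sec:H} and~\ref{sec:G} treat two other standard variants.

\begin{problem}[Hausdorff simplification]\label{pb:H}
Given $P$ and $\delta>0$, find a simplification of local Hausdorff error at most $\delta$ with as few links as possible.
\end{problem}

\begin{problem}[Global Fr\'echet simplification]\label{pb:G}
Given $P$ and $\delta>0$, find a simplification whose Fr\'echet distance to the whole curve $P$ is at most $\delta$, with as few links as possible.
\end{problem}

The best published bound for Problem~\ref{pb:G} is $O(n^3)$~\cite{BC,KKLMW}. Table~\ref{tab} lists our running times.

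\paragraph*{Exact thresholds.}
Section~\ref{sec:lb} shows that for $d\ge3$ the question of Agarwal et al.\ has a negative answer, unless Hopcroft's problem can be solved in near-linear time. Any constant slack in the threshold turns the answer into a positive one, with no loss in size.

\begin{table}[h]
\centering
\caption{Results. All algorithms are deterministic and use no extra links.}\label{tab}
\begin{tabular}{|l|c|c|l|}
\hline
Problem & Section & Error factor & Running time\\\hline
Problem~\ref{pb:F}: Fr\'echet & \S\ref{sec:F} & $1+\eps$ & $O_d(\eps^{-2d}n\log n)$\\\hline
Problem~\ref{pb:err}: Minimum error & \S\ref{sec:err} & $1+\eps$ & $O_{d,\eps}(n\log^2n)$\\\hline
Problem~\ref{pb:H}: Hausdorff & \S\ref{sec:H} & $1+\eps$ & $O_{d,\eps}(n\log^3n)$\\\hline
Problem~\ref{pb:G}: Global Fr\'echet & \S\ref{sec:G} & $1+\eps$ & $O_{d,\eps}(n^2\log^{d^2}n)$\\\hline
\end{tabular}
\end{table}

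\section{A $(1+\eps)$-approximation algorithm for the Fr\'echet simplification problem}\label{sec:F}

\begin{theorem}\label{thm:F}
For every constant $d$, a simplification with at most $\kappa(\delta)$ links and local Fr\'echet error at most $(1+\eps)\delta$ can be computed in $O(\eps^{-2d}n\log n)$ time.
\end{theorem}

We use the following data structures for \emph{range minimum queries}, which return the smallest weight in an axis-parallel box~\cite{GBT}. For a sorted list of $N$ weighted points, a query takes constant time after $O(N)$ preprocessing. In constant dimension $g\ge2$, it takes $O(\log^{g-1}N)$ time after $O(N\log^{g-1}N)$ preprocessing.

\paragraph*{Splitting a link.}
If the endpoints of a segment move by at most $\gamma$, then so does each of its points $(1-s)a+sb$. This gives the following lemma.

\begin{lemma}\label{lem:split}
Let $q$ be a point of $ab$, let $\|q-c\|\le\gamma$, and let $Y,Z$ be sequences of points.
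\begin{enumerate}
\item[(i)] If $aq$ visits $Y$ and $qb$ visits $Z$ at distance $r$, then $ac$ visits $Y$ and $cb$ visits $Z$ at distance $r+\gamma$.
\item[(ii)] If $ac$ visits $Y$ and $cb$ visits $Z$ at distance $r$, then $ab$ visits the concatenation $YZ$ at distance $r+\gamma$.
\end{enumerate}
\end{lemma}

Once $c$ is chosen, testing a link therefore comes down to one test for each endpoint, and the requirement that the link pass close to $c$.

\paragraph*{Polyhedral distances.}
As in Dudley's construction~\cite{Dudley}, let $U$ be a set of $O(\eps^{(1-d)/2})$ unit vectors such that every unit vector makes an angle at most $\sqrt\eps/2$ with one of them. Let $Q=\{x:\langle u,x\rangle\le1\text{ for all }u\in U\}$. This polytope contains the unit ball. It lies in the ball of radius $1+\eps/4$, since $\cos(\sqrt\eps/2)\ge1-\eps/8$.

A segment \emph{$Q$-visits} $y_1,\dots,y_k$ at distance $r$ if it meets $y_1+rQ,\dots,y_k+rQ$ in this order. Visiting at distance $r$ implies $Q$-visiting at distance $r$, which implies visiting at distance $(1+\eps/4)r$. Cheng, Huang, and Jiang~\cite{CHJ} showed that ordered stabbing of such polytopes from a fixed point has a description of bounded size. We need the following explicit form.

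\begin{lemma}\label{lem:prefix}
Given $c$, $r$, and $y_1,\dots,y_t$, after $O(\eps^{1-d}t)$ preprocessing we can decide in $O(\eps^{1-d})$ time, for any point $x$ and any $k\le t$, whether $cx$ $Q$-visits $y_1,\dots,y_k$ at distance $r$. If so, witnesses $q_1,\dots,q_k$ can be listed in $O(\eps^{1-d}k)$ time. The same bounds hold if the polytopes may be met in any order.
\end{lemma}

\begin{proof}
Take $c$ as the origin, and put $\xi(u)=\langle u,x\rangle$ and $\beta_l(u)=r+\langle u,y_l\rangle$. We look for $0\le\lambda_1\le\dots\le\lambda_k\le1$ with $\lambda_l\xi(u)\le\beta_l(u)$ for all $l\le k$ and $u\in U$. Define
\[
\mu_k(v)=\max\{0,-\beta_1(v),\dots,-\beta_k(v)\},\qquad
\nu_k(u,v)=\min\{\beta_l(u)/\mu_l(v): l\le k,\ \mu_l(v)>0\},
\]
where $\min\emptyset=\infty$. These values do not depend on $x$, and each increment of $k$ updates them in $O(|U|^2)$ time.

The constraints with $\xi(v)<0$ are lower bounds. The least nonnegative nondecreasing sequence satisfying them is
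\[
\lambda_l=\max\bigl(\{0\}\cup\{\mu_l(v)/|\xi(v)|:\xi(v)<0\}\bigr).
\]
All other constraints are upper bounds, or do not involve the $\lambda_l$. So the system is feasible if and only if this sequence satisfies them, that is, if and only if
\begin{itemize}
\item $\mu_k(v)\le|\xi(v)|$ whenever $\xi(v)<0$,
\item $\mu_k(u)=0$ whenever $\xi(u)\ge0$, and
\item $\xi(u)/|\xi(v)|\le\nu_k(u,v)$ whenever $\xi(u)>0>\xi(v)$.
\end{itemize}
The witnesses are the points $\lambda_lx$. For the unordered version, replace $\mu_l(v)$ by $\max\{0,-\beta_l(v)\}$ in the formulas for $\nu_k$ and $\lambda_l$.
\end{proof}

\paragraph*{An intersection condition.}
Let $K$ be an axis-parallel cube, described by $2d$ affine inequalities $g\le0$. The \emph{type} $V(x)$ of a point $x$ is the set of these functions $g$ with $g(x)>0$. There are $3^d$ types, each of size at most $d$, and the points of a given type form a convex set. For two of the functions, let
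\[
\varphi_{gh}(x)=\frac{g(x)}{g(x)-h(x)}.
\]
The level sets of $\varphi_{gh}$ are the hyperplanes rotating around the flat $g=h=0$, which may be at infinity. The next lemma is the intersection condition of Cardinal and Ooms~\cite{CO} for segments, stated for a full-dimensional target and without general position.

\begin{lemma}\label{lem:cross}
The segment $ab$ meets $K$ if and only if $V(a)\cap V(b)=\emptyset$ and $\varphi_{gh}(a)\le\varphi_{gh}(b)$ for all $g\in V(a)$ and $h\in V(b)$. Moreover, each of these functions $\varphi_{gh}$ is monotone along any segment whose points all have the type of $a$, or all have the type of $b$.
\end{lemma}

\begin{proof}
A function that is positive at both $a$ and $b$ is positive on $ab$, so assume that the types are disjoint. For the point $(1-s)a+sb$ with $s\in[0,1]$ to lie in $K$, each $g\in V(a)$ requires $s\ge g(a)/(g(a)-g(b))\in(0,1]$. Each $h\in V(b)$ requires $s\le-h(a)/(h(b)-h(a))\in[0,1)$. The other functions require nothing. Two such bounds are compatible if and only if $g(a)h(b)\le g(b)h(a)$. As $g(a)-h(a)>0>g(b)-h(b)$, this is equivalent to $\varphi_{gh}(a)\le\varphi_{gh}(b)$.

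On a segment of either type, $\varphi_{gh}$ is a ratio of affine functions whose denominator does not vanish. Hence it is monotone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
We fix the parameters
\[
\gamma=\eps\delta/16,\qquad\eta=\gamma/\sqrt d,\qquad r=\delta+5\gamma,\qquad R=(1+\eps/4)r.
\]
They satisfy
\begin{equation}\label{eq:R}
R+3\gamma=(1+3\eps/4+5\eps^2/64)\,\delta\le(1+\eps)\delta,
\end{equation}
and in particular $R\le2\delta$. We will define a set of \emph{accepted} pairs $i<j$. It contains every pair with $F(i,j)\le\delta$, and only pairs with $F(i,j)\le(1+\eps)\delta$. A shortest path from $1$ to $n$ along accepted pairs is then a valid output.

\paragraph*{Divide and conquer.}
Start with $f(1)=0$ and $f(j)=\infty$ for $j>1$, and process the index interval $[1,n]$. To process an interval $[s,t]$ with $s<t$, let $m=\lfloor(s+t)/2\rfloor$ and proceed as follows.
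\begin{enumerate}
\item Process $[s,m]$.
\item For each $j\in[m+1,t]$, lower $f(j)$ to $1+\min\{f(i):i\in[s,m],\ (i,j)\text{ accepted}\}$ if this is smaller.
\item Process $[m+1,t]$.
\end{enumerate}
Each pair is considered at exactly one node of the recursion, when $f(i)$ is already final. So this computes shortest paths, and predecessors can be recorded along the way. It suffices to carry out step~2 in $O(\eps^{-2d}N)$ time, where $N=t-s+1$.

Let $C$ be a grid of $O(\eps^{-d})$ points such that every point within distance $\delta$ of $p_m$ is within $\ell_\infty$-distance $\eta$ of $C$. We handle each $c\in C$ separately, with the cube $K=c+[-2\eta,2\eta]^d$.

Call $i\in[s,m]$ a \emph{left candidate} if $cp_i$ $Q$-visits $p_m,p_{m-1},\dots,p_i$ at distance $r$. Call $j\in[m+1,t]$ a \emph{right candidate} if $cp_j$ $Q$-visits $p_{m+1},\dots,p_j$ at distance $r$. Lemma~\ref{lem:prefix} finds all candidates in $O(\eps^{1-d}N)$ time. If one side has none, we skip $c$.

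\paragraph*{Snapping to lines.}
Let $i^*$ be the smallest left candidate. Its witnesses $q_m,\dots,q_{i^*}$ appear in this order on $cp_{i^*}$, and satisfy $\|p_i-q_i\|\le R\le2\delta$. For every left candidate $i$, round each coordinate of $p_i-q_i$ to a multiple of $\eta$. Call the result $w_i$, and put $\hat p_i=q_i+w_i$. Then $\|\hat p_i-p_i\|_\infty\le\eta$, and $w_i$ takes only $O(\eps^{-d})$ values. The rounding needs $O(1/\eps)$ comparisons.

Group the left candidates by the value of $w_i$ and the type of $\hat p_i$. Within a group, the points $\hat p_i$ lie on a translate of $cp_{i^*}$, and \emph{their order on it is the order of their indices}. Treat the right candidates in the same way, using the largest one.

We accept $(i,j)$ if, for some $c\in C$, both indices are candidates and $\hat p_i\hat p_j$ meets $K$.

Suppose that $F(i,j)\le\delta$, and let $q\in p_ip_j$ be the witness for $p_m$. Choose $c\in C$ with $\|q-c\|_\infty\le\eta$, so that $\|q-c\|\le\gamma$. By Lemma~\ref{lem:split}(i), both $i$ and $j$ are candidates. The point of $\hat p_i\hat p_j$ corresponding to $q$ lies in $K$, so the pair is accepted.

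Conversely, if the pair is accepted, then $p_ip_j$ has a point within $\ell_\infty$-distance $3\eta$ of $c$, hence within distance $3\gamma$. Lemma~\ref{lem:split}(ii) and~\eqref{eq:R} give $F(i,j)\le R+3\gamma\le(1+\eps)\delta$.

\paragraph*{Reduction to range minimum queries.}
Take a left group $G$ and a right group $G'$ with disjoint types. By Lemma~\ref{lem:cross}, the segment $\hat p_i\hat p_j$ meets $K$ if and only if at most $d^2$ comparisons $\varphi_{gh}(\hat p_i)\le\varphi_{gh}(\hat p_j)$ hold.

By the same lemma, both groups are already sorted by each $\varphi_{gh}$, in increasing or decreasing order. One merge thus yields, for every $j\in G'$, the prefix or suffix of $G$ that satisfies a given comparison. The intersection of these sets is an interval of $G$, and the minimum of $f$ on it is a one-dimensional range minimum query.

This takes $O(|G|+|G'|)$ time. There are $O(\eps^{-d})$ groups on each side, so all pairs of nonempty groups take $O(\eps^{-d}N)$ time. Summing over $C$ gives $O(\eps^{-2d}N)$, as required.
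\end{proof}

\section{A $(1+\eps)$-approximation algorithm for the minimum-error problem}\label{sec:err}

\begin{theorem}\label{thm:err}
Let $\delta^*$ be the minimum local Fr\'echet error of a simplification with at most $k$ links. For constant $d$ and $\eps$, a simplification with at most $k$ links and error at most $(1+\eps)\delta^*$ can be computed in $O(n\log^2n)$ time.
\end{theorem}

We first find few numbers that roughly approximate all the values $F(i,j)$, and then search among them with Theorem~\ref{thm:F}.

The first tool is an observation from~\cite{AHMW}:
\begin{equation}\label{eq:mono}
F(i',j')\le2F(i,j)\qquad\text{whenever } i\le i'<j'\le j.
\end{equation}
To see it, take the part of $p_ip_j$ between the witnesses for $p_{i'}$ and $p_{j'}$, and move its endpoints to these two vertices.

The second tool measures the distance to a segment by an angle, in the spirit of Har-Peled, Indyk, and Mahabadi~\cite{HIM}. Fix a point $c$. For $x\ne c$, put $r_x=\|x-c\|$ and $e_x=(x-c)/r_x$. Let
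\[
\rho_c(a,b)=\min(r_a,r_b)\,\|e_a+e_b\|,
\]
and let $\rho_c(a,b)=0$ if $a=c$ or $b=c$.

\begin{lemma}\label{lem:rho}
We have $\dist(c,ab)\le\rho_c(a,b)\le2\dist(c,ab)$. Moreover, $r_y\|e_y-e_b\|\le2\dist(y,cb)$ for all $y,b\ne c$.
\end{lemma}

\begin{proof}
Assume $a,b\ne c$. A point of $ab$ has the form $c+\alpha e_a+\beta e_b$, where $\alpha=(1-s)r_a$ and $\beta=sr_b$. One such point has $\alpha=\beta\le\min(r_a,r_b)$, which gives the first inequality. All of them have $\alpha+\beta\ge\min(r_a,r_b)$. Since $\|e_a+e_b\|\le2$,
\[
\|\alpha e_a+\beta e_b\|^2=(\alpha-\beta)^2+\alpha\beta\|e_a+e_b\|^2\ge\tfrac14(\alpha+\beta)^2\|e_a+e_b\|^2,
\]
which gives the second.

Finally, let $c+te_b$ be the point of $cb$ nearest to $y$. Both $\|r_ye_y-te_b\|$ and $|t-r_y|$ are at most $\dist(y,cb)$, and the triangle inequality gives the last claim.
\end{proof}

\begin{lemma}\label{lem:cand}
In $O(n\log^2n)$ time we can compute a set $X$ of $O(n\log n)$ positive numbers such that, whenever $F(i,j)>0$, some $x\in X$ satisfies $x/4\le F(i,j)\le2n^2x$.
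\end{lemma}

\begin{proof}
Build a binary tree with root $[1,n]$. A node $[s,t]$ with $t-s\ge2$ has the children $[s,m]$ and $[m,t]$, where $m=\lfloor(s+t)/2\rfloor$.

At such a node, for each $a\in[s,m-1]$, let $a'$ be the first index in $[m+1,t]$ with $\|p_{a'}-p_m\|\ge\|p_a-p_m\|$. If it exists, record the value $\rho_{p_m}(p_a,p_{a'})$ and attach it to the interval $[a,a']$. Do the symmetric thing for each index in $[m+1,t]$. With prefix maxima and binary search, each value costs $O(\log n)$ time. Let $X$ be the set of positive recorded values, and let $x(i,j)$ be the largest value attached to a subinterval of $[i,j]$, or $0$ if there is none.

By Lemma~\ref{lem:rho} and~\eqref{eq:mono}, a value attached to $[a,a']\subseteq[i,j]$ is at most $2F(a,a')\le4F(i,j)$. Hence $x(i,j)/4\le F(i,j)$.

We now show by induction that $F(i,j)\le\frac12(3^h-1)\,x(i,j)$ if $[i,j]$ lies in a node of height $h$. For $h=0$ we have $F(i,j)=0$. Otherwise we may assume $i<m<j$, and by symmetry $\|p_i-p_m\|\le\|p_j-p_m\|$. Then $i'$ exists and $i'\le j$.

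Take $c=p_m$, and write $r_l,e_l$ for $r_{p_l},e_{p_l}$. If $p_i\ne p_m$, Lemma~\ref{lem:rho} gives
\[
\dist(p_m,p_ip_j)\le r_i\|e_i+e_j\|\le r_i\|e_i+e_{i'}\|+r_{i'}\|e_j-e_{i'}\|\le x(i,j)+2F(m,j).
\]
If $p_i=p_m$, the same bound is trivial. By Lemma~\ref{lem:split}(ii),
\[
F(i,j)\le3\max\{F(i,m),F(m,j)\}+x(i,j),
\]
which completes the induction. The tree has height at most $\lceil\log_2n\rceil$, so $F(i,j)\le2n^2x(i,j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:err}]
Say that a threshold \emph{succeeds} if the algorithm of Theorem~\ref{thm:F} returns at most $k$ links for it. Every positive threshold $\delta\ge\delta^*$ succeeds. If $X$ is empty, the single link $p_1p_n$ has error $0$. Otherwise sort $Y=\{x/16,\,2n^2x:x\in X\}$, and test thresholds in $Y$ with accuracy parameter $1$.

If $\min Y$ succeeds, the output has error less than $\min X/4$, hence error $0$ by Lemma~\ref{lem:cand}. If not, note that $\max Y\ge\delta^*$ succeeds. A binary search then finds consecutive elements $y<y'$ of $Y$ such that $y$ fails and $y'$ succeeds. Thus $y<\delta^*\le2y'$.

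Since $\delta^*$ is the error of some link, there is $x\in X$ with $x/4\le\delta^*\le2n^2x$. Then $x/16<y'$ and $2n^2x>y$. As $y$ and $y'$ are consecutive, it follows that $x/16\le y$ and $y'\le2n^2x$. Hence $y<\delta^*\le64n^2y$.

We finish with a binary search over the thresholds $y(1+\eps/3)^l$, with accuracy parameter $\eps/3$. It finds $z<\delta^*$ such that $(1+\eps/3)z$ succeeds. The resulting error is at most $(1+\eps/3)^2\delta^*\le(1+\eps)\delta^*$. In total, we make $O(\log n)$ calls to Theorem~\ref{thm:F}.
\end{proof}

\section{A $(1+\eps)$-approximation algorithm for the Hausdorff simplification problem}\label{sec:H}

\begin{theorem}\label{thm:H}
For constant $d$ and $\eps$, a $(1+\eps)$-approximation for Problem~\ref{pb:H} can be computed in $O(n\log^3n)$ time.
\end{theorem}

Under the Hausdorff measure, a vertex that precedes $p_m$ may be close to either half of the link. We assign the vertices to the two halves with a hyperplane through $c$. The parameters $\gamma,\eta,r,R$ are as before, and $\theta=\gamma/\delta\le1/2$.

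\begin{lemma}\label{lem:side}
Let $e,w$ be unit vectors with $b-a=\|b-a\|e$ and $\|e-w\|\le\theta$. Let $q\in ab$ satisfy $\|q-c\|\le\gamma$, and let $\dist(y,ab)\le\delta$.
\begin{enumerate}
\item[(i)] If $\langle y-c,w\rangle\le0$, then $\dist(y,ac)\le r$. If $\langle y-c,w\rangle\ge0$, then $\dist(y,cb)\le r$.
\item[(ii)] If $\langle a-c,w\rangle>0$, then $\|a-c\|\le3\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the two claims are symmetric, so suppose $\langle y-c,w\rangle\le0$. Let $z$ be the point of $ab$ nearest to $y$. If $z\in aq$, then $\dist(y,ac)\le\delta+\gamma$. Otherwise $z=q+te$ with $t>0$, and $\langle y-z,e\rangle\ge0$ because $z$ is nearest. Therefore
\[
t\le\langle y-q,e\rangle\le\langle y-q,w\rangle+\theta\|y-q\|\le\gamma+\theta(t+\delta).
\]
This gives $t\le4\gamma$, and so $\|y-c\|\le\delta+5\gamma$.

For (ii), write $a=q-te$ with $t\ge0$. Then $0<\langle a-c,w\rangle\le\gamma-t/2$, so $t\le2\gamma$.
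\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
We keep the recursion of Theorem~\ref{thm:F} and change step~2. We go through all $c\in C$, and all $w$ in a fixed $\theta$-net of the unit sphere. Call a vertex $p$ \emph{negative} if $\langle p-c,w\rangle\le0$, and \emph{positive} otherwise. Say that $x$ \emph{covers} $p$ if $cx$ meets $p+rQ$. Consider the following conditions on $i\in[s,m]$ and $j\in[m+1,t]$.
\begin{enumerate}
\item[(a)] $p_i$ covers the negative vertices among $p_i,\dots,p_m$.
\item[(b)] $p_j$ covers the positive vertices among $p_{m+1},\dots,p_j$.
\item[(c)] $p_j$ covers the positive vertices among $p_i,\dots,p_m$.
\item[(d)] $p_i$ covers the negative vertices among $p_{m+1},\dots,p_j$.
\end{enumerate}
Conditions (a) and (b) involve one index each. Conditions (c) and (d) have the form $i\ge\sigma(j)$ and $j\le\tau(i)$. Apply the unordered version of Lemma~\ref{lem:prefix} to the negative and to the positive vertices on each side, listed outwards from $m$. This evaluates (a) and (b), and finds $\sigma$ and $\tau$ by binary search, in $O(N\log N)$ time.

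Let $i^*$ be the smallest index satisfying (a). We \emph{retain} $i$ if it satisfies (a) and $\dist(p_i,cp_{i^*})\le2\delta$. We snap and group the retained points as before, taking for $q_i$ the point of $cp_{i^*}$ nearest to $p_i$, and sort each group along its line. We accept $(i,j)$ if, for some $c$ and $w$, the index $i$ is retained, (b), (c), and (d) hold, and $\hat p_ip_j$ meets $K$.

Suppose that $H(i,j)\le\delta$. Let $q$ be the point of $p_ip_j$ nearest to $p_m$. Choose $c$ with $\|q-c\|_\infty\le\eta$, and $w$ within $\theta$ of the direction of the link (any $w$ if $p_i=p_j$). Lemma~\ref{lem:side}(i) gives (a)--(d). If $p_i$ is negative, it is covered by $p_{i^*}$, and if it is positive, Lemma~\ref{lem:side}(ii) applies. In both cases $i$ is retained. Finally $\hat p_ip_j$ meets $K$, so the pair is accepted.

Conversely, for an accepted pair, each of $p_i,\dots,p_j$ is within distance $R$ of $p_ic\cup cp_j$, and the link passes within $3\gamma$ of $c$. So $H(i,j)\le R+3\gamma\le(1+\eps)\delta$.

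Fix $j$ and a group $G$. By Lemma~\ref{lem:cross}, the indices $i\in G$ for which $\hat p_ip_j$ meets $K$ form an interval in the sorted group, which binary searches locate. We give $i$ three coordinates: its rank in $G$, the index $i$ itself, and $\tau(i)$. The minimum of $f$ that we need is then a range minimum query in $\R^3$. Step~2 takes $O(N\log^2N)$ time, and the theorem follows.
\end{proof}

\section{A $(1+\eps)$-approximation algorithm for the global problem}\label{sec:G}

\begin{theorem}\label{thm:G}
For constant $d$ and $\eps$, a $(1+\eps)$-approximation for Problem~\ref{pb:G} can be computed in $O(n^2\log^{d^2}n)$ time.
\end{theorem}

\begin{proof}
A vertex of the simplification may now be matched to any edge of $P$. For $i\le n$ and $t\le n-1$, consider the interval
\[
I(i,t)=\{s\in[0,1]:\|(1-s)p_t+sp_{t+1}-p_i\|\le\delta\}.
\]
By linear interpolation, the simplification $p_{i_0},\dots,p_{i_k}$ is within Fr\'echet distance $\delta$ of $P$ if and only if there are positions $(t_l,s_l)$ with the following properties.
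\begin{itemize}
\item They are lexicographically nondecreasing from $(1,0)$ to $(n-1,1)$, and $s_l\in I(i_l,t_l)$.
\item If $t_{l-1}<t_l$, the link $p_{i_{l-1}}p_{i_l}$ visits $p_{t_{l-1}+1},\dots,p_{t_l}$ at distance $\delta$.
\end{itemize}
If the second property holds at distance $(1+\eps)\delta$, then the Fr\'echet distance is at most $(1+\eps)\delta$. If three consecutive vertices are placed on the same edge, the middle one can be deleted. So we may allow at most two per edge.

\paragraph*{A dynamic program.}
We will accept certain quadruples $(i,t,i',t')$ with $i<i'$ and $t<t'$. These include all quadruples for which $p_ip_{i'}$ visits $p_{t+1},\dots,p_{t'}$ at distance $\delta$, and only quadruples for which it does so at distance $(1+\eps)\delta$.

As in Bringmann and Chaudhury~\cite{BC}, we distinguish links that reach a new edge from links that stay on the same edge. Let $f(i,t)$ be the least number of links with which $p_i$ is placed as the first vertex on edge $t$. Let $f'(i,t)$ be the same number when $p_i$ may also be the second. Both are $\infty$ if $I(i,t)$ is empty. Otherwise $f(1,1)=0$, $f(i,1)=\infty$ for $i>1$, and
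\begin{align*}
f'(i,t)&=\min\bigl\{f(i,t),\ 1+\min\{f(j,t):j<i,\ \min I(j,t)\le\max I(i,t)\}\bigr\},\\
f(i',t')&=1+\min\{f'(i,t):(i,t,i',t')\text{ accepted}\}\qquad(t'>1).
\end{align*}
The value $f'(n,n-1)$ is at most the optimum, and tracing it back gives a simplification within distance $(1+\eps)\delta$.

\paragraph*{Reduction to range minimum queries.}
We run the divide and conquer on the edge indices. At a leaf $t$, we obtain $f'(\cdot,t)$ from $f(\cdot,t)$ by planar range minimum queries, in $O(n\log n)$ time.

Consider a node with $N$ edges, split into those with $t<m$ and those with $t'\ge m$. Take the grid $C$ around $p_m$. We accept $(i,t,i',t')$ if, for some $c\in C$,
\begin{enumerate}
\item[(a)] $cp_i$ $Q$-visits $p_m,\dots,p_{t+1}$ at distance $r$,
\item[(b)] $cp_{i'}$ $Q$-visits the possibly empty sequence $p_{m+1},\dots,p_{t'}$ at distance $r$, and
\item[(c)] $p_ip_{i'}$ meets $K$.
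\end{enumerate}
Lemma~\ref{lem:split} and~\eqref{eq:R} give both required inclusions, as in Section~\ref{sec:F}.

For each $c$, Lemma~\ref{lem:prefix} evaluates (a) and (b) for all vertex--edge pairs in $O(nN)$ time. Give $i$ the weight $\min\{f'(i,t):(i,t)\text{ satisfies (a)}\}$, where $t$ ranges over the left half. For each $i'$, we need the least weight of an index $i<i'$ satisfying (c). By Lemma~\ref{lem:cross}, once the two types are fixed, this is a range minimum query with at most $d^2+1$ coordinates. All these queries take $O(n\log^{d^2}n)$ time. We use the answer for $i'$ to update $f(i',t')$ for every $t'$ that satisfies (b) and has $I(i',t')\ne\emptyset$.

There are $O(n)$ nodes, and their sizes $N$ sum to $O(n\log n)$. This gives the stated bound.
\end{proof}

\section{A lower bound for the exact problem in $\R^3$}\label{sec:lb}

\emph{Hopcroft's problem} asks whether one of $n$ given points of the plane lies on one of $n$ given lines. It can be solved in $O(n^{4/3})$ time~\cite{CZ}, and this is optimal for a natural class of partitioning algorithms~\cite{Erickson}.

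\begin{theorem}\label{thm:lb}
Fix $\Gamma\ge1$ and one of the two local measures. Suppose that, for curves with $n$ vertices in $\R^3$, a simplification with error at most $\delta$ and at most $\Gamma\kappa(\delta)$ links can be found in time $T(n)$. Then Hopcroft's problem with integer coordinates and coefficients can be solved on the real RAM in time $T(O(n))+O(n\log n)$.
\end{theorem}

\begin{proof}
Let $W\ge1$ bound the absolute values of the input integers. Vertical lines are handled by sorting. Write the other lines as $y=\alpha_ix+\beta_i$, and the points as $(x_j,y_j)$. Then $|y_j-\alpha_ix_j-\beta_i|$ is either $0$ or at least $1/W$. Put
\[
\delta=1,\quad J=\lceil12\Gamma n\rceil,\quad L=1000J,\quad\zeta=\frac1{400W^2},\quad\omega=\frac{\zeta}{8LW},\quad t_i=\omega^{n+1-i}.
\]
Let $b_j=(L,\zeta y_j,x_j/(4W))$. Let $n_i$ and $u_i$ be the unit vectors in the directions $(-\zeta\beta_i/L,\,1,\,-4W\zeta\alpha_i)$ and $(1,\,\zeta\beta_i/L,\,0)$. They are orthogonal. The product $\langle n_i,b_j\rangle$ is zero if point $j$ lies on line $i$, and has absolute value at least $\zeta/(2W)$ otherwise. Define
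\[
a_i=-2t_iu_i,\qquad v_i^\pm=\omega u_i\pm\sqrt{1-\omega^2}\,n_i,\qquad o_i^\pm=v_i^\pm-t_iu_i.
\]
Since $t_i\le\omega$, we have $\|o_i^\pm\|^2=1-2\omega t_i+t_i^2\le1-\omega t_i$, so $\|o_i^\pm\|\le1-\omega t_i/2$. The curve is
\[
a_1,o_1^+,o_1^-,\ \dots,\ a_n,o_n^+,o_n^-,\ z_1,\dots,z_J,\ b_1,\dots,b_n,
\]
where $z_1,\dots,z_J$ is a zigzag with $h=3/4$. It satisfies the assumptions of claim (Z) in the proof of Lemma~\ref{lem:bcp}.

Suppose that point $j$ lies on line $i$. Then $a_ib_j$ lies in the plane $n_i^\perp$, and its unit direction $e$ satisfies $\|e-u_i\|\le1/4$. Its point $q=a_i+2t_ie$ thus has $\|q\|\le t_i/2$. Hence
\[
\|q-o_i^\pm\|^2=\|q-(\omega-t_i)u_i\|^2+1-\omega^2\le1.
\]
For $k>i$ we have $t_i\le\omega t_k$, so $\|q-o_k^\pm\|\le1$ as well. All the $a_k$ are also within distance $1$ of $q$. So $q$ is a witness for every skipped vertex before the zigzag. Along the zigzag, the link stays within $1/10$ of the first axis, and the $b_l$ are within distance $1$ of each other. Therefore this link has Fr\'echet error at most $1$. Keeping all vertices outside it shows that $\kappa(1)\le4n$.

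Suppose now that there is no incidence, and consider a link $a_ib_j$. Choose the sign for which $\pm\langle n_i,b_j\rangle\le-\zeta/(2W)$. The affine function $x\mapsto\langle x+t_iu_i,v_i^\pm\rangle$ is nonnegative on the unit ball around $o_i^\pm$. Its value is $-\omega t_i<0$ at $a_i$, and at most $2L\omega-\zeta/(3W)<0$ at $b_j$. So the link misses this ball.

Next consider a link $o_i^\pm b_j$. While its first coordinate is in $[9,21]$, its second coordinate has constant sign and absolute value at least $0.8$. So it misses $z_1$ or $z_2$ by more than $1$. No link can therefore skip the whole zigzag, even under the Hausdorff measure, and (Z) gives $\kappa(1)>J/3\ge4\Gamma n$.

Hence there is an incidence if and only if the algorithm returns at most $4\Gamma n$ links.
\end{proof}

The numbers $t_i$ are exponentially small, so this reduction relies on the real RAM. That of Lemma~\ref{lem:bcp} increases the precision by only a constant factor and $O(\log n)$ bits.

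\section{Discussion}

In fixed dimension, the optimal number of vertices for either local measure can be matched in near-linear time as soon as the threshold is relaxed by a factor $1+\eps$. From dimension three on, the same task at the exact threshold is at least as hard as Hopcroft's problem.

Our lower bounds do not apply in the plane, and we do not know whether Problem~\ref{pb:F} can be solved exactly in near-linear time there. We also leave open whether Problem~\ref{pb:G} has a subquadratic $(1+\eps)$-approximation. Finally, Theorem~\ref{thm:err} uses inequality~\eqref{eq:mono}, which fails for the Hausdorff error. Minimizing that error for a prescribed size will need a different set of candidate thresholds.

\end{document}
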